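\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{A Short Proof for Hat Guessing on Books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\HG}{\mathrm{HG}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{question}[definition]{Question}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\begin{document}

\maketitle

\begin{abstract}
He, Ido, and Przybocki showed that a book graph with $d$ spine vertices and enough pages has hat-guessing number $1+\sum_{i=1}^d i^i$. Their lower bound rests on the Loomis--Whitney inequality and on a theorem of Lev and Rudnev about sums of projections. We give a short proof of the full result that assumes only Hall's theorem. The necessary projection estimate comes from one compression and one transfer of points between two lines.
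\end{abstract}

\section{Introduction}\label{sec-intro}

In the hat-guessing game of Butler, Hajiaghayi, Kleinberg, and Leighton~\cite{butler}, an adversary gives every vertex of a graph $G$ a hat with a color from the set\footnote{We write $\N=\{0,1,2,\dots\}$ and $[q]=\{0,1,\dots,q-1\}$.} $[q]$. Each vertex looks at the hats of its neighbors and then guesses the color of its own hat, following a rule fixed in advance. The rules form a \emph{winning strategy} if every assignment of hats leads to at least one correct guess.

\begin{definition}
The \emph{hat-guessing number} $\HG(G)$ is the greatest $q$ such that $G$ has a winning strategy with $q$ colors.
\end{definition}

Books are one of the few families for which this number is known exactly. The \emph{book graph} $B_{d,n}$ consists of a clique on $d$ vertices, the \emph{spine}, and an independent set of $n$ \emph{pages}, each joined to the whole spine. For large $n$, Bosek, Dudek, Farnik, Grytczuk, and Mazur~\cite{bosek} proved that $\HG(B_{d,n})\ge 2^d$, and He and Li~\cite{heli} raised this to $(d+1)!$. In the other direction, a theorem of Gadouleau~\cite{gadouleau} bounds $\HG(B_{d,n})$ from above by
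\[
q_d:=1+\sum_{i=1}^d i^i .
\]
He, Ido, and Przybocki~\cite{hip} closed the gap. In this note we give a simpler proof of their theorem.

\begin{theorem}[\cite{hip}]\label{thm-book}
Let $d\ge1$. Then $\HG(B_{d,n})=1+\sum_{i=1}^d i^i$ for all sufficiently large $n$.
\end{theorem}

The proof in~\cite{hip} uses a reduction from~\cite{bosek,heli} and Hall's theorem to arrive at a geometric statement: a set of $m<q_d$ points in $\N^d$ meets at least $m$ axis-parallel lines. For $m\le d^d$, this is deduced from the Loomis--Whitney inequality~\cite{loomis}. For larger $m$, it is deduced from the theorem of Lev and Rudnev~\cite{lev} that initial segments of the \emph{cube order} meet the fewest lines. Most of the work lies in that theorem, whose proof in~\cite{lev} takes a three-part inductive lemma and a four-step rearrangement algorithm with several cases. The theorem is closely related to an edge-isoperimetric inequality of Bollob\'as and Leader~\cite{bl}, which was extended and given a simpler proof by Ahlswede and Bezrukov~\cite{ab}. It is also a case of the colored Kruskal--Katona theorem of Frankl, F\"uredi, and Kalai~\cite{ffk}.

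We keep the reduction and the use of Hall's theorem, and simplify the geometry. We prove the optimality of the cube order from scratch in under a page. A single recursion then yields both bounds in Theorem~\ref{thm-book}, and the Loomis--Whitney inequality is not needed.

The compression we use is a standard device, as in~\cite{ab,bl}. The closest earlier argument we know is that of Janzer~\cite[Lemmas~11 and~12]{janzer}, who used compressions and versions of observations (i) and (ii) below in a problem about weak antichains. By counting lines directly for arbitrary finite sets, we can finish with a single move. We need no separate planar case, no inequalities between initial segments, and no check that the move preserves any structure.

Section~\ref{sec-cube} treats the cube order, and Section~\ref{sec-books} applies it to books and proves Theorem~\ref{thm-book}. Section~\ref{sec-concl} contains an extension and a question.

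\section{The Cube Order}\label{sec-cube}

Let $e_1,\dots,e_d$ be the standard basis vectors. We begin with the quantity to be minimized.

\begin{definition}
A \emph{line in direction $i$} is a subset of $\N^d$ obtained by fixing all coordinates except the $i$-th. For a finite set $S\subset\N^d$, let $L(S)$ be the number of lines, in all $d$ directions, that meet $S$.
\end{definition}

Thus $L(S)$ is the sum of the sizes of the projections of $S$ onto the coordinate hyperplanes. The following order is taken from~\cite{bl}.

\begin{definition}
The \emph{labels} of a point $x\in\N^d$ are the pairs $(x_1,1),\dots,(x_d,d)$, and labels are compared lexicographically. In the \emph{cube order}, $x\prec y$ if the largest label belonging to exactly one of $x$ and $y$ belongs to $y$.
\end{definition}

Equivalently, points are sorted by their \emph{weight} $w(x)=\sum_{i=1}^d 2^{dx_i+i}$. We write $I_d(m)$ for the set of the first $m$ points of $\N^d$, and call such a set an \emph{initial segment}. Three properties can be read off from the definition.
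\begin{enumerate}
\item[(a)] Lowering a coordinate of a point gives an earlier point.
\item[(b)] If $x_i=y_i$, then deleting the $i$-th coordinate from $x$ and $y$ does not affect which of them comes first.
\item[(c)] The points whose labels are all smaller than $(t,j)$ form an initial segment, namely the box $[t+1]^{j-1}\times[t]^{d-j+1}$.
\end{enumerate}

The next lemma is the theorem of Lev and Rudnev discussed in the introduction.

\begin{lemma}\label{lem-lines}
Every set $S\subset\N^d$ of size $m$ satisfies $L(S)\ge L(I_d(m))$.
\end{lemma}

\begin{proof}
We use induction on $d$. When $d=1$ there is only one line, so let $d\ge2$. Among the $m$-sets minimizing $L$, choose $S$ with the least total weight. We will show that $S=I_d(m)$.

\begin{claim}
If $y\in S$, $x\prec y$, and $x_i=y_i$ for some $i$, then $x\in S$.
\end{claim}

\begin{proof}
For $c\in\N$, regard the slice $S_c=\{p\in S: p_i=c\}$ as a subset of $\N^{d-1}$ by deleting the $i$-th coordinate. Counting the lines in direction $i$ separately from the others gives
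\[
L(S)=\Bigl|\bigcup_c S_c\Bigr|+\sum_c L(S_c).
\]
Replace every $S_c$ by $I_{d-1}(|S_c|)$. The first term does not increase because the new slices are nested, and the second does not increase by induction. If any slice changed, the total weight would decrease by (b). So every $S_c$ is already an initial segment, which by (b) is the claim.
\end{proof}

Since $d\ge2$, the claim and (a) show that $S$ is closed under lowering a coordinate.

Suppose that $S\ne I_d(m)$, so that $x\prec y$ for some $x\notin S$ and $y\in S$. By the claim, $x$ and $y$ have no label in common. The largest label $(t,j)$ of $y$ therefore exceeds every label of $x$. Let $Q$ be the box of points whose labels are all smaller than $(t,j)$. Then $x\in Q$, and by (c), every point of $Q$ precedes every point with $j$-th coordinate $t$. Lowering the other coordinates of $y$ to zero shows that $te_j\in S$.

Let $\ell$ be the line through $x$ in direction $j$. It has exactly $t$ points in $Q$. Fix any $k\ne j$, and let $\ell'$ be the line through $te_j$ in direction $k$. It is disjoint from $Q$. The claim has two consequences.
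\begin{enumerate}
\item[(i)] \emph{If $p\in Q$ and $i\ne j$, then the line through $p$ in direction $i$ meets $S$.} The point $p-p_ie_i$ of this line lies in $Q$, so it precedes $te_j$. It also agrees with $te_j$ in coordinate $i$, so it belongs to $S$.
\item[(ii)] \emph{The line $\ell'$ contains at most $t$ points of $S$.} The point $te_j+x_ke_k$ comes after $x$ and agrees with $x$ in coordinate $k$, so it does not belong to $S$. As $S$ is closed under lowering a coordinate, $|S\cap\ell'|\le x_k\le t$.
\end{enumerate}

Now move as many points as possible from $S\cap\ell'$ to distinct vacant positions in $Q\cap\ell$. At least one point moves, since $te_j$ is occupied and $x$ is vacant, so the total weight decreases. By (i), the only line that can be gained is $\ell$. If $\ell$ is gained, then all $t$ positions of $Q\cap\ell$ were vacant, so by (ii) the line $\ell'$ is emptied and lost. Hence $L$ does not increase, contradicting the choice of $S$.
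\end{proof}

\section{Books}\label{sec-books}

We first find the smallest size of a set that has more points than lines. The sum $\sum i^i$ appears because the cube $[d]^d$ has equally many of each, and the points that follow it repeat the problem in dimension $d-1$.

\begin{lemma}\label{lem-count}
For $d\ge1$, we have $L(I_d(m))\ge m$ whenever $m<q_d$, while $L(I_d(q_d))<q_d$.
\end{lemma}

\begin{proof}
We use induction on $d$. The case $d=1$, where $q_1=2$, is clear, so let $d\ge2$. If $m\le d^d$, then $I_d(m)\subseteq[d]^d$ by (c). Each point of $I_d(m)$ lies on $d$ lines, and each line contains at most $d$ of these points, so $L(I_d(m))\ge m$.

By (c), the cube $[d]^d$ is followed in the order by $\{d\}\times[d]^{d-1}$, and $[d]^{d-1}$ is an initial segment of $\N^{d-1}$. Thus for $0\le r\le d^{d-1}$, property (b) gives
\[
I_d(d^d+r)=[d]^d\cup\bigl(\{d\}\times I_{d-1}(r)\bigr).
\]
The cube meets $d\cdot d^{d-1}$ lines. A line through one of the remaining $r$ points meets the cube if and only if it has direction $1$. Therefore
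\begin{equation}\label{eq-rec}
L(I_d(d^d+r))=d^d+L(I_{d-1}(r)).
\end{equation}
By the binomial theorem, $q_{d-1}\le\sum_{i=0}^{d-1}(d-1)^i\le d^{d-1}$, so~\eqref{eq-rec} holds for all $0\le r\le q_{d-1}$. Since $q_d=d^d+q_{d-1}$, both assertions follow from the induction hypothesis.
\end{proof}

It remains to return to the game. The treatment of the pages below comes from~\cite{bosek,heli}, and the matching comes from~\cite{hip}. We use Hall's theorem~\cite{hall} in the following form: if every set $T$ of vertices on one side of a finite bipartite graph has at least $|T|$ neighbors, then some matching covers that side.

\begin{proof}[Proof of Theorem~\ref{thm-book}]
With $q$ colors, a coloring of the spine is a point $x\in[q]^d$, and the guess of each page is a function of $x$. The $i$-th spine vertex knows the colors of the pages and the line through $x$ in direction $i$, and its guess selects one point of that line. A strategy for the spine thus amounts to selecting, for each coloring of the pages, one point of $[q]^d$ on every line that meets $[q]^d$. Some spine vertex is correct exactly when $x$ is selected.

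For the lower bound, let $q=q_d$ and $n\ge\binom{q^d}{q}$. Assign a different page to each $q$-element set $A\subseteq[q]^d$, and give this page a guessing function that maps $A$ onto $[q]$. Any other pages guess arbitrarily. Fix a coloring of the pages, and let $S$ be the set of spine colorings for which every page is wrong. The page assigned to $A$ is correct at some point of $A$, so $S$ contains no $q$-element set, and $|S|<q_d$. By Lemmas~\ref{lem-lines} and~\ref{lem-count}, every $T\subseteq S$ meets at least $|T|$ lines. Hall's theorem now matches the points of $S$ to distinct lines through them. On each matched line select the point matched to it, and on the other lines select arbitrarily. Then a spine vertex is correct if $x\in S$, and a page is correct if $x\notin S$.

For the upper bound, let $q>q_d$, let $n$ be arbitrary, and fix any strategy. The set $I=I_d(q_d)$ has fewer than $q$ points and is closed under lowering a coordinate, so $I\subseteq[q]^d$. As $|I|<q$, we can give each page a color that it does not guess at any point of $I$. By Lemma~\ref{lem-count}, fewer than $|I|$ lines meet $I$, so for this coloring of the pages some $x\in I$ is not selected. When the spine is colored by $x$, every guess is wrong.
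\end{proof}

\section{Concluding Remarks}\label{sec-concl}

The same argument applies when every vertex is allowed $s$ guesses. Put $M_d=1+\sum_{i=1}^d(si)^i$, and note that $M_{d-1}\le(1+s(d-1))^{d-1}\le(sd)^{d-1}$. With $[sd]^d$ in place of $[d]^d$, the proof of Lemma~\ref{lem-count} shows that $M_d$ is the least $m$ for which $sL(I_d(m))<m$. A page can cover $sM_d$ colors, and no more, with its guesses on $M_d$ spine colorings, and Hall's theorem can be applied with $s$ copies of each line. So for large $n$, the greatest number of colors for which $B_{d,n}$ has a winning strategy is $sM_d$.

We have made no effort to economize on pages. Alon and Chizewer~\cite{alon} showed that $d^{d+3}$ pages are enough for $d^{d-2}$ colors, whereas the strategy above uses far more pages to reach the exact value.

\begin{question}
How fast does the least $n$ with $\HG(B_{d,n})=q_d$ grow with $d$?
\end{question}

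\end{document}
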